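\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Wd}{\dot W^{-1,1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Vortex motion beyond the critical scaling]{Gross-Pitaevskii vortex motion \\ beyond the critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive a motion law for the vortices of $i\p_tu=\Delta u+\e^{-2}(P(x)-|u|^2)u$ that retains both the force from the background and the forces between vortices, with no smallness assumption on $P-1$. It holds in bounded domains and in traps, with an error that is a power of $\e$, for a time longer by a factor $|\log\e|$ than the natural time scale of the motion. An example shows that the order of this time is optimal.
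\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the vortices of the inhomogeneous Gross-Pitaevskii equation
\begin{equation}\label{igp}
i\p_tu=\Delta u+\frac1{\e^2}\big(P(x)-|u|^2\big)u\quad\text{in }\cO\subset\R^2
\end{equation}
when $\e$ is small. Two settings are treated together.
\begin{itemize}
\item[(N)] $\cO=\Omega$ is a smooth, bounded, simply connected domain, and $\p_\nu u=0$ on $\p\Omega$. For a fixed $A$ we have $P\ge A^{-1}$ and $\|P\|_{C^{1,1}(\overline\Omega)}\le A$. Within these bounds $P$ may depend on $\e$.
\item[(T)] $\cO=\R^2$, and $P$ is a fixed smooth function that tends to $-\infty$ at infinity and has bounded derivatives of each order $\ge2$. The set $\Omega=\{P>0\}$ is a simply connected domain, and $\nabla P\ne0$ on $\p\Omega$.
\end{itemize}
In both we write
\[
b=P^+,\qquad L=|\log\e|.
\]
We follow a fixed number $n$ of vortices, with positions $a=(a_1,\dots,a_n)\in\Omega^n$ and degrees $d_k=\pm1$. Outside cores of size $\e$ about these points, $|u|^2$ is close to $b$.

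Setting (N) models a superfluid with pinning. Setting (T) models a trapped Bose-Einstein condensate, the main example being $P=1-|x|^2$. A vortex drifts along the level curves of $b$ with speed of order $L|\nabla b|$, and is carried by the other vortices with speed of order one. The reduced models used for condensates keep both effects, see \cite{MKFCS}.

Kurzke, Marzuola and Spirn \cite{KMS} justified such a model when $P=1+O(1/L)$, the critical size at which the two speeds are comparable. In an actual trap, however, $|\nabla b|$ is of order one. The mutual interaction is then a correction of relative size $1/L$, and it produces a displacement of order one only after about $L$ revolutions. We follow the vortices for that long, by means of an estimate that is uniform in the size of the inhomogeneity.

\subsection{Background potential}
Equation \eqref{igp} is globally well posed in the energy space of
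\[
\mathcal H(u)=\int_\cO\frac12|\nabla u|^2+\frac{(b-|u|^2)^2}{4\e^2}+\frac{P^-|u|^2}{2\e^2},
\]
and it conserves $\mathcal H$, see \cite{Caz}. All solutions below have finite energy. Let $\eta=\eta_\e$ be the unique positive minimizer of $\mathcal H$. With the substitution $u=\eta w$ of Lassoued and Mironescu \cite{LM}, the equation becomes
\begin{equation}\label{wgp}
i\eta^2\p_tw=\dv(\eta^2\nabla w)+\frac{\eta^4}{\e^2}(1-|w|^2)w,
\end{equation}
and $\mathcal H(u)=\mathcal H(\eta)+E(w)$, where
\[
E(w)=\int_\cO e(w),\qquad e(w)=\frac{\eta^2}2|\nabla w|^2+\frac{\eta^4}{4\e^2}(1-|w|^2)^2 .
\]

\subsection{Conservation Laws}
Let $(z,z')=\operatorname{Re}(z\overline{z'})$, $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\p_2,\p_1)$. The current and the Jacobian are $j(w)=(iw,\nabla w)$ and $J(w)=\frac12\curl j(w)$. Conservation of mass reads
\begin{equation}\label{mass}
\tfrac12\p_t\big(\eta^2(|w|^2-1)\big)=\dv(\eta^2j(w)),
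\end{equation}
with no flux through $\p\cO$. We also have $\p_tJ(w)=\curl(i\p_tw,\nabla w)$. Take $\phi\in C_c^\infty(\Omega)$ and $X=\eta^{-2}\nabla^\perp\phi$. Inserting \eqref{wgp}, integrating by parts and using $\dv(\eta^2X)=0$, we get
\begin{equation}\label{jac}
\frac d{dt}\int\phi J(w)=\mathcal F(w,X):=\int\eta^2\,\nabla X:(\nabla w\otimes\nabla w)+(\dv X)\frac{\eta^4}{4\e^2}(1-|w|^2)^2 .
\end{equation}
Here $\nabla w\otimes\nabla w$ has entries $(\p_pw,\p_qw)$. This is a rearrangement of the identity used in \cite{JSm,KMS}, and it extends to finite energy solutions by regularization.

This form of the identity shows the main idea of the paper. Where $\nabla X$ is a multiple of the identity matrix, the integrand is exactly $(\dv X)\,e(w)$. We can choose $\phi$ so that this happens at the center of a vortex. The core then contributes only through its energy, which conservation of $E$ determines up to an error \emph{linear} in the excess energy. A test function that is affine near the vortex, as in \cite{JSm,KMS}, requires the whole tensor $\nabla w\otimes\nabla w$ in the core, and the estimates for it in those papers carry errors that diverge as $\e\to0$.

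\subsection{Weak Topology}
For an open set $V$, the norm $\|\nu\|_{\Wd(V)}$ is the supremum of $\int\varphi\,d\nu$ over $\varphi\in W^{1,\infty}_0(V)$ with $|\nabla\varphi|\le1$. In case (N) let $U=\Omega$, and in case (T) fix any open $U\Subset\Omega$. We measure the position of the vorticity by
\[
\mu(w,a)=\Big\|J(w)-\pi\sum_kd_k\delta_{a_k}\Big\|_{\Wd(U)} .
\]
Note that $\mu(w,a')\le\mu(w,a)+\pi\sum_k|a_k-a_k'|$.

\subsection{Energy Expansion}
Let $G$ be the Green function, constructed in Section~\ref{s:ren}, of the problem
\[
\dv_x\big(b^{-1}\nabla_xG(x,y)\big)=2\pi\delta_y\ \text{ in }\Omega,\qquad G(\cdot,y)=0\ \text{ on }\p\Omega .
\]
Its regular part is $R(x,y)=G(x,y)-b(y)\log|x-y|$. Define
\begin{align}
W_b(a)&=-\pi\sum_{k\ne l}d_kd_lG(a_k,a_l)-\pi\sum_kR(a_k,a_k),\nonumber\\
H_\e(a)&=\sum_kb(a_k)\Big(\pi\log\frac{\sqrt{b(a_k)}}\e+\gamma\Big)+W_b(a),\label{H}
\end{align}
where $\gamma$ is the core constant of Bethuel, Brezis and H\'elein \cite{BBH}. For $b\equiv1$, $W_b$ is the usual renormalized energy for Neumann conditions. The excess energy is
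\[
D(w,a)=E(w)-H_\e(a).
\]

\subsection{Discussion}
For $P\equiv1$ the point vortex law is due to Colliander and Jerrard \cite{CJ} and to Lin and Xin \cite{LX}. Jerrard and Spirn \cite{JSp2,JSp3} obtained errors polynomial in $\e$ for times of order $L$, and allowed $n$ to grow slowly. Del Pino, Juneman and Musso \cite{PJM} constructed particular solutions that can be described to high order.

For backgrounds of order one, Jerrard and Smets \cite{JSm} proved the leading law $\dot a_k=d_kL\nabla^\perp\log b(a_k)$, with no assumption on the shape of $\Omega$. Their error is of size $L^{-1}(\log L)e^{CLt}$, so it is useful for $t\lesssim(\log L)/L$ and does not detect the interaction of well separated vortices. In \cite{KMS} both forces are captured, without a rate, for $P=1+\rho_\e/L$ with $\rho_\e$ convergent in $H^4$ and $\nabla\rho_\e$ compactly supported.

Corrections of relative size $1/L$ have been justified in two three-dimensional problems, on times of order $1/L$. These are coaxial rings at mutual distance $L^{-1/2}$ \cite{JSm2} and specially constructed filaments \cite{PJMW}. Formal asymptotics in two dimensions go back to \cite{RP}, and to \cite{Ri} for the related lake equations, where the leading law is proved in \cite{DVS,HLM}.

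Our proof follows the general scheme of \cite{CJ,JSp2,JSm,KMS} and takes its estimates for a single vortex from \cite{JSp1}. The excess energy is expressed through a modulated energy, as in \cite{Se}.

\subsection{Results}
The motion law is
\begin{equation}\label{ode}
\dot a_k=F_k(a):=\frac{d_k}{\pi b(a_k)}\nabla^\perp_{a_k}H_\e(a).
\end{equation}
We show below that $H_\e$ is $C^1$. Fix a compact set $K\subset U$ and put $\kappa=1/25$.

\begin{thm}\label{t:main}
There are $c,C,\e_0>0$, depending only on $n$, $K$, $U$ and on $(\Omega,A)$ in case {\rm(N)} or $P$ in case {\rm(T)}, with the following property. Let $\e<\e_0$ and $\e^c\le r\le c$. Let $a(t)$ solve \eqref{ode} on $[0,T]$, with $a_k(t)\in K$ and $|a_k(t)-a_l(t)|\ge8r$ for $k\neq l$. Let $w$ solve \eqref{wgp} with initial data $w^0$, and set
\begin{align*}
\Lambda&=\frac1{r^2}+L\Big(\frac1r\max_{k,t}|\nabla b(a_k(t))|+\|\nabla^2b\|_{L^\infty(\Omega)}\Big),\\
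\Sigma&=\frac{\mu(w^0,a(0))}r+\frac{D(w^0,a(0))^++\e^\kappa}{r^2\Lambda}.
\end{align*}
Then
\[
\mu(w(t),a(t))\le Cr\,\Sigma\,e^{C\Lambda t}
\]
for every $t\in[0,T]$ such that $\Sigma e^{C\Lambda t}\le c$.
\end{thm}

Data with $\mu\le C\e L$ and $D\le\e^\kappa$ exist by Lemma~\ref{l:data}. For a fixed separation, the theorem immediately gives the following.

\begin{cor}\label{c:poly}
In Theorem~\ref{t:main} fix $r$ and $\theta\in(0,\kappa]$, and let $\lambda=\|\nabla b\|_{L^\infty(\Omega)}+\|\nabla^2b\|_{L^\infty(\Omega)}$. Suppose that $\mu(w^0,a(0))\le\e^\theta$ and $D(w^0,a(0))\le\e^\theta$. Then, for small $\e$ and some $c_r>0$,
\[
\mu(w(t),a(t))\le\e^{\theta/2}\qquad\text{for }0\le t\le\min\Big\{T,\ \frac{c_r\theta L}{1+\lambda L}\Big\}.
\]
\end{cor}

If $\lambda\to0$ at any rate, this covers every fixed $T$. If $\lambda$ is of order one, it covers a time interval independent of $\e$, on which the terms of order one in \eqref{ode} have an effect of order one. In a trap, the hypothesis on $a(t)$ holds on such an interval whenever the values $b(a_k(0))$ are distinct, because $\frac d{dt}b(a_k)=O(1)$.

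Part (a) of the next result is the main theorem of \cite{KMS}, with less regularity and no support condition. Part (b) shows that the same ODE governs the center of a trap of order one.

\begin{cor}\label{c:crit}
Let $y(s)$, $0\le s\le S$, be a solution without collisions of $\pi d_k\dot y_k=\nabla^\perp_{y_k}H_0(y)$, with $H_0$ as specified below.

{\rm(a)} In case {\rm(N)}, let $P=1+\rho_\e/L$, where $\rho_\e$ is bounded in $C^{1,1}(\overline\Omega)$ and tends uniformly to $\rho_0$. Let $H_0=W_1+\pi\sum_k\rho_0(y_k)$ on $\Omega^n$. If $\mu(w^0,y(0))\to0$ and $D(w^0,y(0))^+\to0$, then $\mu(w(s),y(s))\to0$ uniformly on $[0,S]$.

{\rm(b)} In case {\rm(T)}, suppose that $0\in U$, $P(0)=1$ and $\nabla P(0)=0$. Let
\[
H_0=-\pi\sum_{k\ne l}d_kd_l\log|y_k-y_l|+\frac\pi2\sum_k\nabla^2P(0)y_k\cdot y_k
\]
on $(\R^2)^n$. If $\mu(w^0,y(0)/\sqrt L)=o(L^{-1/2})$ and $D(w^0,y(0)/\sqrt L)^+\to0$, then $\mu(w(s/L),y(s)/\sqrt L)=o(L^{-1/2})$ uniformly on $[0,S]$.
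\end{cor}

One would like Corollary~\ref{c:poly} to hold for every $T$ and every background. This is false, and the exponential rate in Theorem~\ref{t:main} is attained up to a constant.

\begin{thm}\label{t:sharp}
There is $C_0$ with the following property. In case {\rm(N)}, let $\Omega$ be the unit disc, $P=(1+\lambda x_1x_2)^{-2}$ with $C_0/L\le\lambda\le1$, and $n=d_1=1$. For small $\e$ there is a solution $w$ such that, for each $s\in(0,\frac14]$, the solution of \eqref{ode} with $a(0)=(s,0)$ satisfies
\[
\mu(w^0,a(0))\le\pi s+C\e L,\qquad D(w^0,a(0))\le4s^2+\e^\kappa,
\]
and $\mu(w(t),a(t))\ge\pi|a(t)|\ge\pi se^{\lambda Lt}$ until $|a(t)|$ reaches $\frac12$.
\end{thm}

With $\lambda=1$ and $s=\e$, the error reaches $\pi/2$ by time $1$. If $\lambda L\to\infty$, the choice $s=1/(\lambda L)$ shows that initial errors $o(1)$ are insufficient on any fixed time interval. So a power of $\e$ in the hypotheses of Corollary~\ref{c:poly} cannot simply be replaced by $o(1)$ above the critical scale.

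In the presence of symmetry the law can last much longer.

\begin{thm}\label{t:radial}
Let $P$ be radial and independent of $\e$, and let $\Omega$ be a disc centered at $0$. In case {\rm(T)} assume also that $P\le C-|x|^2/C$. Let $n=1$, and let $a(0)\ne0$ be fixed on a circle about $0$ contained in $U$. If $\mu(w^0,a(0))\le\e^\kappa$ and $D(w^0,a(0))\le\e^\kappa$, then for small $\e$
\[
\mu(w(t),a(t))\le CL\e^\kappa(1+t)\qquad\text{for all }t\ge0 .
\]
\end{thm}

\begin{rem}
Two questions remain open. Theorem~\ref{t:sharp} rests on a saddle point of $P$, and we do not know whether, for a general background of order one, the law holds for all fixed $T$ along orbits that avoid such points. We also cannot dispense with the smallness of $D/(r^2\Lambda)$; to our knowledge this is open even for $P\equiv1$. The exponent $\kappa$ has not been optimized.
\end{rem}

\subsection{Properties of $\eta_\e$}
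The following is all we need to know about the ground state. It is proved in Appendix~\ref{s:eta}; sharper results for harmonic traps can be found in \cite{IM}.

\begin{prop}\label{p:eta}
For small $\e$ and any fixed $V\Subset\Omega$,
\[
|\eta^2-b|\le C\e^{2/3}\ \text{in }\cO,\quad \eta^2\ge\frac{b+\e^{2/3}}C\ \text{in }\Omega,\quad\|\eta^2-b\|_{C^1(V)}\le C_V\e .
\]
In case {\rm(T)}, also $\int P^-\eta^2|w|^2\le C\e$ whenever $E(w)\le1/\e$.
\end{prop}

\section{Estimates on the Renormalized Energy}\label{s:ren}

Fix open sets $K\subset U_1\Subset U_2\Subset U$. Throughout, $\e^c\le r\le c$, where $c$ is small and $\e$ is small depending on $c$. The constants $C$ do not depend on $c$, $r$ or $\e$. We write $O^*(B)$ for a quantity bounded by $C(L/r)^NB$ with an absolute exponent $N$. Thus $O^*(\e^{1/20})$ is at most $\e^\kappa$.

A configuration $a$ is \emph{admissible} if $\dist(a_k,K)\le r$ and $|a_k-a_l|\ge6r$ for $k\ne l$. The estimates of this section hold equally within distance $r/2$ of such a configuration. We set
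\[
\Lambda(a)=r^{-2}+L\big(r^{-1}\max_k|\nabla b(a_k)|+\|\nabla^2b\|_{L^\infty(\Omega)}\big),
\]
so that $1\le r^2\Lambda(a)\le CL$. Fix a smooth radial cutoff $\chi$, equal to $1$ on $B_1$ and supported in $B_2$. Put $\chi^k_\rho(x)=\chi((x-a_k)/\rho)$ and $\Omega_\sigma=\Omega\setminus\bigcup_kB_\sigma(a_k)$.

Let $\cV$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|b^{-1/2}\nabla\zeta\|_{L^2}$, and put
\[
[\zeta]=\sup_{\Omega\setminus U_2}\big(b^{-2}|\zeta|+b^{-1}|\nabla\zeta|\big).
\]
In case (T), the next lemma is a simple instance of the estimates in \cite{BM}.

\begin{lem}\label{l:ell}
Let $f,Z\in L^4$ be supported in $U_1$, and let $\zeta\in\cV$ solve $\dv(b^{-1}\nabla\zeta)=f+\curl Z$. Then $\zeta\in W^{1,4}_0(\Omega)$, and
\[
\|b^{-1}\nabla\zeta\|_{L^4(\Omega)}\le C\|(f,Z)\|_{L^4},\qquad[\zeta]\le C\|(f,Z)\|_{L^2}.
\]
\end{lem}

\begin{proof}
Let $M=\|(f,Z)\|_{L^2}$. The energy estimate gives $\|\zeta\|_{H^1}\le CM$. Outside $\overline U_1$ the equation is $\Delta\zeta=\nabla\log b\cdot\nabla\zeta$. Standard $W^{1,4}$ and $C^1$ estimates then prove both claims, except near $\p\Omega$ in case (T).

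There we use the barrier $B=b^2-Nb^3$, which satisfies
\[
\dv(b^{-1}\nabla B)=-3N|\nabla b|^2+(2-3Nb)\Delta b .
\]
Take $N$ large and then $b_0$ small. On $\{0<b<b_0\}$ the right side is negative and $B\ge b^2/2$. The weak comparison principle in $\cV$ gives $|\zeta|\le CMb^2$ on this set. On a ball of radius $b(x)/C$ about $x$ we have $|\nabla\log b|\le C/b(x)$, so the scaled gradient estimate yields $|\nabla\zeta|\le CMb$.
\end{proof}

For $y$ near $K$ let $\Gamma_y=\chi((x-y)/\rho_0)\log|x-y|$, with $\rho_0$ fixed so small that $\Gamma_y$ is supported in $U_1$. Then $G(\cdot,y)=b(y)\Gamma_y+\zeta_y$, where $\zeta_y\in\cV$ solves
\[
\dv(b^{-1}\nabla\zeta_y)=(2\pi\delta_y-\Delta\Gamma_y)-\dv\big((b(y)/b-1)\nabla\Gamma_y\big).
\]
The function and the vector field on the right are bounded, and they depend continuously on $y$ in $L^4$. By Lemma~\ref{l:ell}, $R$ is bounded and jointly continuous near $K\times K$. In particular $|W_b(a)|\le C|\log r|$. Define
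\[
\psi_a=\sum_kd_kG(\cdot,a_k),\qquad j_a=b^{-1}\nabla^\perp\psi_a,\qquad\theta_k=d_k\frac{(x-a_k)^\perp}{|x-a_k|^2}.
\]
Then $\dv(bj_a)=0$ and $\curl j_a=2\pi\sum d_k\delta_{a_k}$. Since $\Omega$ is simply connected, $j_a=j(w_a)$ for a map $w_a$ of modulus one. Lemma~\ref{l:ell} also gives
\begin{equation}\label{ja}
\Big\|j_a-\sum_k\theta_k\Big\|_{L^4(\Omega)}+[\psi_a]\le C,\qquad\|j_a-\theta_k\|_{L^4(B_{3r}(a_k))}\le Cr^{-1/2}.
\end{equation}

For $\sigma\le r$ we introduce the truncated stream function and the core energies,
\[
\psi^\sigma=\psi_a+\sum_kd_kb(a_k)\log^+\frac\sigma{|x-a_k|},\qquad I_k=b(a_k)\Big(\pi\log\frac{\sigma\sqrt{b(a_k)}}\e+\gamma\Big).
\]
For a Lipschitz vector field $Y$ with compact support in $\Omega$, let
\[
\cG(Y)=\int_{\Omega_\sigma}b\,\nabla Y:(j_a\otimes j_a)-\frac12|j_a|^2\dv(bY).
\]

\begin{lem}\label{l:H}
The function $H_\e$ is $C^1$. For admissible $a,a'$ with $|a-a'|\le r/2$,
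\begin{gather}
\frac12\int_{\Omega_\sigma}b|j_a|^2+\sum_kI_k=H_\e(a)+O\big((\sigma/r)^{1/2}\big),\label{exp}\\
|\nabla H_\e(a)|\le Cr\Lambda(a),\qquad|F(a)-F(a')|\le C\Lambda(a)|a-a'|+\e^\kappa.\label{lip}
\end{gather}
If $\sigma=\e^{1/5}$ and $h\in\R^2$ with $|h|\le C$, then
\begin{equation}\label{grad}
h\cdot\nabla_{a_k}H_\e=h\cdot\nabla_{a_k}I_k-\cG(\chi_r^kh)+O^*(\e^{1/20}).
\end{equation}
\end{lem}

\begin{proof}
1. Since $\psi^\sigma\in W_0^{1,4}(\Omega)$,
\[
\frac12\int_\Omega\nabla^\perp\psi^\sigma\cdot j_a=-\pi\sum_kd_k\psi^\sigma(a_k)=H_\e(a)-\sum_kI_k.
\]
We have $\nabla^\perp\psi^\sigma=bj_a$ on $\Omega_\sigma$, and $\nabla^\perp\psi^\sigma=bj_a-b(a_k)\theta_k$ on $B_\sigma(a_k)$. By \eqref{ja},
\begin{equation}\label{hole}
\|\nabla\psi^\sigma\|_{L^4(B_\sigma(a_k))}\le Cr^{-1/2},\qquad\|j_a\|_{L^{4/3}(B_\sigma(a_k))}\le C\sigma^{1/2}.
\end{equation}
This proves \eqref{exp}.

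2. To differentiate $H_\e$ we approximate it by $H^\sigma=W^\sigma+\sum I_k$, where
\[
W^\sigma(a)=\max_{\zeta\in\cV}\Big\{-\sum_k\frac{d_k}\sigma\int_{\p B_\sigma(a_k)}\zeta-\frac12\int_\Omega b^{-1}|\nabla\zeta|^2\Big\}.
\]
Let $\hat\zeta$ be the maximizer and $\hat j=b^{-1}\nabla^\perp\hat\zeta$. The curl of $\tilde j=j_a-\sum\theta_k\mathbf 1_{B_\sigma(a_k)}$ consists of uniform measures of mass $2\pi d_k$ on the circles $\p B_\sigma(a_k)$. The expression in braces therefore equals
\[
\frac12\int b|\tilde j|^2-\frac12\int b|\tilde j-b^{-1}\nabla^\perp\zeta|^2 .
\]
For $\zeta=\psi^\sigma$ the last integral is $O(\sigma^2)$. With \eqref{ja} and \eqref{exp} we conclude that
\begin{equation}\label{smear}
\int b\,|\hat j-j_a\mathbf 1_{\Omega_\sigma}|^2\le C\sigma/r,\qquad|H^\sigma-H_\e|\le C(\sigma/r)^{1/2}.
\end{equation}

3. For $h\in(\R^2)^n$ with $|h|\le r/C$, let $Y=\sum\chi^k_rh_k$ and $\Phi=\mathrm{id}+Y$. The diffeomorphism $\Phi$ translates each ball $B_r(a_k)$ by $h_k$. After a change of variables, $W^\sigma(a+h)$ is given by the same maximum as $W^\sigma(a)$, with $A_0=b^{-1}\Id$ replaced by
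\[
A_h=(b\circ\Phi)^{-1}(\det D\Phi)\,D\Phi^{-1}D\Phi^{-T}.
\]
Completing the square,
\[
W^\sigma(a+h)-W^\sigma(a)=-\frac12\int(A_h-A_0)\nabla\hat\zeta\cdot\nabla\hat\zeta+O\Big(\int|A_h-A_0|^2|\nabla\hat\zeta|^2\Big).
\]
The matrix $A_h-A_0$ vanishes outside the balls $B_{2r}(a_k)$. Its part linear in $h$ is
\[
A'=b^{-1}\big[(\dv Y-Y\cdot\nabla\log b)\Id-DY-DY^T\big].
\]
Write $\Lambda=\Lambda(a)$. On $B_{3r}(a_k)$ we have $|\nabla b|\le Cr\Lambda/L$ and $|\nabla b|^2+|\nabla^2b|\le C\Lambda/L$. If $\mathcal A$ is the union of the annuli $B_{2r}(a_k)\setminus B_r(a_k)$, it follows that
\begin{align*}
|A'|&\le C|h|\,(r\Lambda/L+r^{-1}\mathbf 1_{\mathcal A}),\\
|A_h-A_0-A'|+|A_h-A_0|^2&\le C|h|^2(\Lambda/L+r^{-2}\mathbf 1_{\mathcal A}).
\end{align*}
By \eqref{ja} and \eqref{smear}, the integral of $|\nabla\hat\zeta|^2$ is at most $C|\log\sigma|$ over the balls and at most $C$ over $\mathcal A$. So $W^\sigma$ obeys a two-sided second order Taylor bound at every point, and is therefore $C^{1,1}$. Including the explicit terms $I_k$, we have
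\begin{equation}\label{C11}
r^{-1}|\nabla H^\sigma|+|\nabla^2H^\sigma|\le C\Lambda\,(1+|\log\sigma|/L).
\end{equation}
A direct computation gives
\[
\tfrac12A'\nabla\hat\zeta\cdot\nabla\hat\zeta=b\nabla Y:(\hat j\otimes\hat j)-\tfrac12|\hat j|^2\dv(bY).
\]
For $\sigma=\e^{1/5}$, this and \eqref{smear} show that $h\cdot\nabla W^\sigma=-\cG(Y)+O^*(\sigma^{1/2})|h|$.

4. Interpolating between \eqref{smear} and \eqref{C11},
\[
|\nabla H^\sigma-\nabla H^{\sigma/2}|\le Cr^{-1}(\sigma/r)^{1/4}(L+|\log\sigma|).
\]
We sum this over dyadic $\sigma$. It follows that $H_\e$ is $C^1$ and that $|\nabla H_\e-\nabla H^\sigma|=O^*(\e^{1/20})$ for $\sigma=\e^{1/5}$. Now \eqref{lip} and \eqref{grad} follow from Step 3.
\end{proof}

From here on, $\sigma=\e^{1/5}$. The next lemma identifies the force on a vortex.

\begin{lem}\label{l:force}
Let $X$ be Lipschitz and supported in $B_{2r}(a_k)$. Suppose that $\dv(bX)=0$, $\|X\|_{C^{1,1}(B_r(a_k))}\le C$ and $\nabla X(a_k)=\alpha\,\Id$. Then
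\[
2\alpha I_k+\int_{\Omega_\sigma}b\,\nabla X:(j_a\otimes j_a)=-X(a_k)\cdot\nabla_{a_k}H_\e+O^*(\e^{1/20}).
\]
\end{lem}

\begin{proof}
The integral is $\cG(X)$. Away from the vortices we have $\dv(bj_a\otimes j_a)=\frac b2\nabla|j_a|^2$. Hence $\cG$ vanishes on fields that vanish on all the balls $B_\sigma(a_l)$. With $h=X(a_k)$ and $Y=X-\chi_r^kh$, this gives $\cG(Y)=\cG(\chi^k_\sigma Y)$.

Let $y=x-a_k$. On $B_{2\sigma}(a_k)$ we have $Y=\alpha y+O(|y|^2)$ and $\nabla Y=\alpha\Id+O(|y|)$. Using \eqref{ja} to replace $j_a$ by $\theta_k$,
\begin{align*}
\cG(Y)&=\alpha b(a_k)\int_{\sigma<|y|<2\sigma}\Big(\theta_k\otimes\theta_k-\frac12|\theta_k|^2\Id\Big):\nabla(\chi^k_\sigma y)+O^*(\sigma^{1/2})\\
&=-\pi\alpha b(a_k)\int_\sigma^{2\sigma}\p_\rho\chi^k_\sigma\,d\rho+O^*(\sigma^{1/2})=\pi\alpha b(a_k)+O^*(\sigma^{1/2}).
\end{align*}
On the other hand, $\dv(bX)=0$ gives $h\cdot\nabla b(a_k)=-2\alpha b(a_k)$, and so
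\[
h\cdot\nabla_{a_k}I_k=-2\alpha I_k-\pi\alpha b(a_k).
\]
The claim now follows from $\cG(X)=\cG(\chi_r^kh)+\cG(Y)$ and \eqref{grad}.
\end{proof}

\section{Excess Energy Control}

Let $e^1_\e(v)=\frac12|\nabla v|^2+\frac1{4\e^2}(1-|v|^2)^2$. We use three results of Jerrard and Spirn \cite{JSp1}, in slightly weakened form. Their constants are absolute.
\begin{itemize}
\item[(J1)] (Theorem 1.1.) If $V$ is bounded and open and $\int_Ve^1_\e(v)\le N$, then $\|J(v)\|_{\Wd(V)}\le C\e Ne^{N/\pi}$.
\end{itemize}
For the other two, let $B=B_s(x_0)$ with $s\ge2\e$, let $d=\pm1$, and suppose that $\mu_0:=\|J(v)-\pi d\delta_{x_0}\|_{\Wd(B)}\le s/8$.
\begin{itemize}
\item[(J2)] (Theorem 1.2$'$.) If $\int_Be^1_\e(v)\le\pi\log\frac s\e+N$ with $N\ge0$, then for some $\xi\in B$ we have $\|J(v)-\pi d\delta_\xi\|_{\Wd(B)}\le C\e e^N\log\frac s\e$.
\item[(J3)] (Theorem 1.3 and Lemma 6.8.)
\[
\int_Be_\e^1(v)\ge\pi\log\frac s\e+\gamma-C\frac\e s\sqrt{\log\frac s\e}-C\frac{\mu_0}s.
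\]
\end{itemize}

We first locate the vortices to high precision, by the argument of \cite[Proposition 2]{JSm}.

\begin{prop}\label{p:loc}
There is $c_1\in(0,\frac1{32})$ such that the following holds when $c\le c_1$. Let $a$ be admissible, $D(w,a)\le c_1L$, and
\[
\|J(w)-\pi d_k\delta_{a_k}\|_{\Wd(B_r(a_k))}\le\mu_0\le c_1r\quad\text{for all }k.
\]
Then there is $\xi$ with $\mu(w,\xi)\le\e^{3/4}$ and $|\xi-a|\le C(\mu_0+\e^{3/4})$.
\end{prop}

\begin{proof}
Let $s=8c_1r$ and $\tilde\e=\e/\inf_U\eta$, so that $e(w)\ge\eta^2e^1_{\tilde\e}(w)$ on $U$. Since $|\log r|\le c_1L$, (J3) gives
\[
\int_{B_s(a_k)}e(w)\ge(\pi b(a_k)-Cc_1)L.
\]
By hypothesis $E(w)\le(\pi\sum b(a_k)+Cc_1)L$. With $V=U\setminus\bigcup\overline{B_s(a_k)}$, subtraction gives
\[
\int_Ve^1_{\tilde\e}(w)\le Cc_1L,\qquad\int_{B_r(a_k)}e^1_{\tilde\e}(w)\le\pi\log\frac r{\tilde\e}+Cc_1L .
\]
By (J1) and (J2) there are points $\xi_k$ such that $\|J(w)\|_{\Wd(V)}$ and $\|J(w)-\pi d_k\delta_{\xi_k}\|_{\Wd(B_r(a_k))}$ are both at most $CL\e^{1-Cc_1}$. Testing with $(r-|x-a_k|)^+$ bounds $\pi|\xi_k-a_k|$ by $\mu_0+CL\e^{1-Cc_1}$. The partition of unity formed by the $\chi^k_{r/2}$ and $1-\sum\chi^k_{r/2}$ gives $\mu(w,\xi)\le CLr^{-1}\e^{1-Cc_1}$. It remains to take $c_1$ small.
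\end{proof}

In the next two results $\xi$ is admissible, the quantities of Section~\ref{s:ren} refer to $a=\xi$, and
\begin{equation}\label{hyp}
D(w,\xi)\le L,\qquad\mu(w,\xi)\le\e^{2/5}.
\end{equation}
Then $E(w)\le CL$. Fix a disc $B_*\supset\overline\Omega$, such that in case (T) we have $P\le-1$ outside it. We claim that
\begin{equation}\label{basic}
\|\eta^2|w|^2-b\|_{L^2(\cO\cap B_*)}=O^*(\e^{2/3}),\quad\|(\eta^2-b)j(w)\|_{L^{4/3}(\cO\cap B_*)}=O^*(\e^{1/3}).
\end{equation}
The first bound follows from Proposition~\ref{p:eta} and $\|\eta^2(1-|w|^2)\|_{L^2}\le C\e L^{1/2}$. On $\Omega$, the same proposition gives $\|w\|_{L^4(\Omega)}\le C$ and $|\eta^2-b|\le C\e^{1/3}\eta$. On $B_*\setminus\Omega$, the first bound gives $\|\eta w\|_{L^4}=O^*(\e^{1/3})$. The second bound now follows from $|j(w)|\le|w||\nabla w|$ and H\"older's inequality.

Define the modulated energies
\[
\cE_0=\int_{\Omega_\sigma}\frac{\eta^2}2|\nabla w-ij_\xi w|^2+\frac{\eta^4}{4\e^2}(1-|w|^2)^2,\qquad\cE_k=\int_{B_\sigma(\xi_k)}e(w)-I_k .
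\]
By \eqref{ja} and \eqref{basic}, $\cE_0\le CL$.

Near the edge of a trap additional vortices cost little energy, and we cannot exclude them. The next lemma shows that their effect is superlinear in $\cE_0$.

\begin{lem}\label{l:cur}
Assume \eqref{hyp}, and let $\zeta\in W_0^{1,4}(\Omega)$ with $[\zeta]\le M$. Then
\[
\Big|\int_\Omega\nabla^\perp\zeta\cdot(j(w)-j_\xi)\Big|\le\frac{CM}L\,\cE_0^{3/2}+O^*(\e^{1/5})\big(\|\nabla\zeta\|_{L^4}+M\big).
\]
\end{lem}

\begin{proof}
1. Suppose first that $\zeta\in W_0^{1,4}(U)$; this covers case (N). The integral equals $-2\langle J(w)-\pi\sum d_k\delta_{\xi_k},\zeta\rangle$. Since $\zeta\in C^{0,1/2}$, regularization at scale $\e^{2/5}$ gives $\zeta'\in W_0^{1,\infty}(U)$ with
\[
\e^{-1/5}\|\zeta-\zeta'\|_{L^\infty}+\e^{1/5}\|\nabla\zeta'\|_{L^\infty}\le C\|\nabla\zeta\|_{L^4}.
\]
We use $\|J(w)\|_{L^1(U)}\le CL$ for $\zeta-\zeta'$, and \eqref{hyp} for $\zeta'$. This gives the bound $O^*(\e^{1/5})\|\nabla\zeta\|_{L^4}$.

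2. In case (T), split $\zeta$ with a fixed cutoff in $C_c^\infty(U)$ that equals $1$ on $U_2$. By Step 1 we may assume that $\zeta=0$ on $U_2$. Let $v=w\overline{w_\xi}$, so that
\[
|\nabla v|=|\nabla w-ij_\xi w|,\qquad j(v)=j(w)-|w|^2j_\xi .
\]
Since $|\nabla\zeta|\le CM\eta^2$ and $j_\xi$ is bounded outside $U_2$, replacing $j(w)-j_\xi$ by $j(v)$ costs $O^*(\e)M$. We now choose the width of the boundary layer in terms of the energy:
\[
\delta=\e^{1/5}+2\cE_0/L\le C .
\]
Write $\zeta=\zeta_1+\zeta_2$ with $\zeta_1=\vartheta(b/\delta)\zeta$, where $\vartheta$ is smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Because $|\zeta|\le Mb^2$, both $|\nabla\zeta_1|$ and $|\nabla\zeta_2|$ are at most $CMb$.

The function $\zeta_1$ is supported in $V=\{b>\delta\}\setminus\overline U_1$, where $\eta^2\ge\delta/2$. With $\tilde\e=\e\sqrt{2/\delta}\le2\e^{9/10}$ we have $\int_Ve^1_{\tilde\e}(v)\le2\cE_0/\delta\le L$. By (J1), the contribution of $\zeta_1$ is at most $CML\e^{9/10-1/\pi}\le M\e^{1/2}$.

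The function $\zeta_2$ vanishes outside $\{0<b\le3\delta\}$, a set of area at most $C\delta$. Over this set, $\int b|w|^2\le C\delta^2+C\e L^{1/2}\le C\delta^2$. By Cauchy-Schwarz, the contribution of $\zeta_2$ is at most $CM\delta\,\cE_0^{1/2}$. Inserting the value of $\delta$ completes the proof.
\end{proof}

\begin{prop}\label{p:excess}
Under \eqref{hyp},
\[
\cE_0+\sum_k|\cE_k|\le CD(w,\xi)^++O^*(\e^{1/10}).
\]
\end{prop}

\begin{proof}
1. On $B_\sigma(\xi_k)$ we have $e(w)=(1+O(\sigma))\,b(\xi_k)\,e^1_{\e_k}(w)$, where $\e_k=\e/\sqrt{b(\xi_k)}$. So (J3) gives $\cE_k\ge-O^*(\e^{1/5})$.

2. On $\Omega_\sigma$ we use
\[
|\nabla w|^2=|\nabla w-ij_\xi w|^2+2j_\xi\cdot j(w)-|w|^2|j_\xi|^2 .
\]
By \eqref{basic} and $\|j_\xi\|_{L^4(\Omega_\sigma)}\le C\sigma^{-1/2}$,
\[
\int_{\Omega_\sigma}e(w)=\cE_0+\frac12\int_{\Omega_\sigma}b|j_\xi|^2+\int_{\Omega_\sigma}\nabla^\perp\psi^\sigma\cdot(j(w)-j_\xi)+O^*(\e^{1/10}).
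\]
We have $\|j(w)\|_{L^{4/3}(B_\sigma(\xi_k))}\le\|w\|_{L^4(B_\sigma(\xi_k))}\|\nabla w\|_{L^2(U)}=O^*(\sigma^{1/2})$. Together with \eqref{hole}, this lets us extend the last integral to $\Omega$ at a cost $O^*(\e^{1/10})$. Now apply Lemma~\ref{l:cur}, with $[\psi^\sigma]\le C$ and $\|\nabla\psi^\sigma\|_{L^4}\le C\sigma^{-1/2}$. The integral is at most $C\cE_0^{3/2}/L+O^*(\e^{1/10})$ in absolute value, and $C\cE_0^{3/2}/L\le\cE_0/2$ because $\cE_0\le CL$.

3. Add the cores and use \eqref{exp}. We obtain
\[
\tfrac12\cE_0+\sum_k\cE_k\le D(w,\xi)+O^*(\e^{1/10}),
\]
and Step 1 finishes the proof.
\end{proof}

\begin{lem}\label{l:data}
For each admissible $a$ there is $w^0$ with $\mu(w^0,a)\le C\e L$ and $D(w^0,a)\le\e^\kappa$.
\end{lem}

\begin{proof}
Let $\e_k=\e/\sqrt{b(a_k)}$. The minimizer of $\int_{B_\sigma}e^1_{\e_k}$ with boundary value $x/|x|$ has the form $f_k(|x|)x/|x|$ with $0\le f_k\le1$, see \cite{PR}. Its energy is $\pi\log(\sigma/\e_k)+\gamma+O(\e^2/\sigma^2)$ by \cite[Lemma 6.8]{JSp1}. Let $f=f_k(|x-a_k|)$ on $B_\sigma(a_k)$ and $f=1$ elsewhere, and set $w^0=fw_a$.

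In case (T), $w_a$ is Lipschitz near $\p\Omega$, and we extend it by a Lipschitz retraction of $\R^2\setminus\Omega$ onto $\p\Omega$. By Proposition~\ref{p:eta}, the exterior then carries energy at most $C\int_{\R^2\setminus\Omega}\eta^2\le C\e^{2/3}$.

By \eqref{ja}, the energy in $B_\sigma(a_k)$ is $I_k+O^*(\sigma^{1/2})$. So \eqref{exp} gives $D(w^0,a)=O^*(\e^{1/10})$. Finally, $j(w^0)=f^2j_a$, and hence $\mu(w^0,a)\le\|(1-f^2)j_a\|_{L^1}$. This is at most $C\e L$: use $f\le1$ on the balls $B_\e(a_k)$, and Cauchy-Schwarz elsewhere.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

We work with time steps of length
\[
\tau=\e^{1/2},
\]
and freeze the reference configuration during each step. A step is short enough that the vortices barely move, and long enough that sound waves average out. Until the end of the proof of Proposition~\ref{p:step}, $w$ solves \eqref{wgp}, $\xi$ is admissible, and
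\begin{equation}\label{start}
\mu(w(t_0),\xi)\le\e^{3/4},\qquad D:=D(w(t_0),\xi)\le c_1L .
\end{equation}
Since $E$ is conserved, $D(w(t),\xi)=D$ for all $t$.

Given $k$ and a unit vector $\ell$, our test function and vector field are
\begin{equation}\label{test}
\phi(x)=\chi^k_r(x)\big(\ell\cdot(x-\xi_k)+Q(x-\xi_k)\big),\qquad X=b^{-1}\nabla^\perp\phi,
\end{equation}
where $Q$ is a quadratic form. As $Q$ varies, $\nabla\nabla^\perp Q$ ranges over all traceless matrices. We can therefore choose $Q$, with bounded coefficients, so that $\nabla X(\xi_k)=\alpha\,\Id$ for some $|\alpha|\le C$. Then $X$ satisfies the hypotheses of Lemma~\ref{l:force}, $|\nabla\phi|\le C$ and $|\nabla X|\le C/r$.

\subsection{Continuity of the Vortex Paths}

\begin{prop}\label{p:cont}
For each $t\in[t_0,t_0+\tau]$ there is $\xi(t)$ with $\mu(w(t),\xi(t))\le\e^{3/4}$ and $|\xi(t)-\xi|=O^*(\tau)$. In particular, $w(t)$ and $\xi$ satisfy \eqref{hyp}.
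\end{prop}

\begin{proof}
Let $\varphi\in W_0^{1,\infty}(B_r(\xi_k))$ with $|\nabla\varphi|\le1$, and let $\varphi'$ be its mollification at scale $\e^{1/4}$. Apply \eqref{jac} to $\varphi'$, and the bound $\|J(w)\|_{L^1(U)}\le CL$ to $\varphi-\varphi'$. We get
\[
\Big|\int\varphi\,\big(J(w(t))-J(w(t_0))\big)\Big|\le CL(\tau\e^{-1/4}+\e^{1/4})\le CL\e^{1/4}.
\]
So Proposition~\ref{p:loc} applies to $w(t)$ with $a=\xi$. It gives $\xi(t)$ with $\mu(w(t),\xi(t))\le\e^{3/4}$ and $|\xi(t)-\xi|\le CL\e^{1/4}$.

Now use \eqref{jac} with the function \eqref{test}, taking $\ell$ in the direction of $\xi_k(t)-\xi_k$. We find
\[
\tfrac12|\xi_k(t)-\xi_k|\le\phi(\xi_k(t))\le CL\tau/r+C\e^{3/4}.\qedhere
\]
\end{proof}

\subsection{Vortex Dynamics}

\begin{prop}\label{p:step}
Under \eqref{start}, the configuration $\xi'=\xi(t_0+\tau)$ satisfies
\[
|\xi'-\xi-\tau F(\xi)|\le\frac{C\tau}r\,(D^++\e^\kappa).
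\]
\end{prop}

\begin{proof}
1. Take $\phi$ and $X$ as in \eqref{test}. By Proposition~\ref{p:eta}, $\eta^{-2}\nabla^\perp\phi$ differs from $X$ by $O^*(\e)$ in $C^1$. Integrate \eqref{jac} over the step and use Proposition~\ref{p:cont}. This gives
\begin{equation}\label{int}
\pi d_k\,\ell\cdot\frac{\xi_k'-\xi_k}\tau=\frac1\tau\int_{t_0}^{t_0+\tau}\mathcal F(w(t),X)\,dt+O^*(\e^{1/4}).
\end{equation}

2. Fix $t$. On $B_\sigma(\xi_k)$ we have $\nabla X=\alpha\Id+O(\sigma)$. So the contribution of this ball to $\mathcal F(w,X)$ is
\[
2\alpha\int_{B_\sigma(\xi_k)}e(w)+O^*(\sigma)=2\alpha(I_k+\cE_k)+O^*(\sigma).
\]
On $\Omega_\sigma$, with $\nabla_\xi w=\nabla w-ij_\xi w$, we have
\[
\nabla w\otimes\nabla w=\nabla_\xi w\otimes\nabla_\xi w+j_\xi\otimes j(w)+j(w)\otimes j_\xi-|w|^2j_\xi\otimes j_\xi .
\]
The first term and the potential term of $\mathcal F$ together contribute $O(\cE_0/r)$. In the other terms, \eqref{basic} lets us replace $\eta^2j(w)$ by $bj(w)$ and $\eta^2|w|^2$ by $b$, at a cost $O^*(\e^{1/10})$. Put
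\[
Z=(\nabla X+\nabla X^T)\,j_\xi\,\mathbf 1_{\Omega_\sigma}.
\]
Lemma~\ref{l:force} and Proposition~\ref{p:excess} now give
\begin{equation}\label{Fexp}
\mathcal F(w,X)=-X(\xi_k)\cdot\nabla_{a_k}H_\e(\xi)+\int_\Omega bZ\cdot(j(w)-j_\xi)+O\Big(\frac{D^+}r\Big)+O^*(\e^{1/20}).
\end{equation}

3. It remains to estimate the time average of the integral in \eqref{Fexp}. The field $Z$ does not depend on $t$, and
\[
\|Z\|_{L^2}\le CL^{1/2}/r,\qquad\|Z\|_{L^4}=O^*(\e^{-1/10}).
\]
Let $\zeta\in\cV$ solve $\dv(b^{-1}\nabla\zeta)=\curl Z$. Since $\Omega$ is simply connected, $bZ=\nabla^\perp\zeta+b\nabla q$ for a function $q$ with mean zero. By Lemma~\ref{l:ell},
\[
[\zeta]\le CL^{1/2}/r,\qquad\|\nabla\zeta\|_{L^4}+\|q\|_{W^{1,4}(\Omega)}=O^*(\e^{-1/10}).
\]
Lemma~\ref{l:cur}, the bound $\cE_0\le CL$ and Proposition~\ref{p:excess} show that, at each time,
\[
\Big|\int_\Omega\nabla^\perp\zeta\cdot(j(w)-j_\xi)\Big|\le\frac{C\cE_0}r+O^*(\e^{1/10})\le\frac{CD^+}r+O^*(\e^{1/10}).
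\]
Next, $\int_\Omega b\nabla q\cdot j_\xi=\int_\Omega\nabla q\cdot\nabla^\perp\psi_\xi=0$. In case (T), extend $q$ to a function in $W_0^{1,4}(B_*)$ of comparable norm. By \eqref{basic} and \eqref{mass},
\begin{align*}
\frac1\tau\int_{t_0}^{t_0+\tau}\!\!\int_\Omega b\nabla q\cdot j(w)
&=-\frac1{2\tau}\Big[\int_\cO q\,\eta^2(|w|^2-1)\Big]_{t_0}^{t_0+\tau}+O^*(\e^{1/3})\|q\|_{W^{1,4}}\\
&=O^*(\e/\tau+\e^{1/3})\,\e^{-1/10}=O^*(\e^{1/10}).
\end{align*}

4. Since $X(\xi_k)=\ell^\perp/b(\xi_k)$, the first term on the right of \eqref{Fexp} equals $\pi d_k\,\ell\cdot F_k(\xi)$. We insert \eqref{Fexp} into \eqref{int}. As $k$ and $\ell$ are arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $\Sigma\le c$. Recall that $r^2\Lambda\le CL$. For small $c$, Proposition~\ref{p:loc} therefore applies to $w^0$ and $a(0)$. It gives $\xi^0$ with $\mu(w^0,\xi^0)\le\e^{3/4}$ and $|\xi^0-a(0)|\le Cr\Sigma$.

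Let $t_m=m\tau$. Suppose that we have found $\xi^m$ with $\mu(w(t_m),\xi^m)\le\e^{3/4}$, and put $y_m=|\xi^m-a(t_m)|/r$. The PDE conserves $E$ and the ODE conserves $H_\e$. So if $y_m\le\frac12$, then $\xi^m$ is admissible and \eqref{lip} gives
\[
D(w(t_m),\xi^m)=D(w^0,a(0))+H_\e(a(t_m))-H_\e(\xi^m)\le r^2\Lambda(\Sigma+Cy_m).
\]
Thus \eqref{start} holds as long as $\Sigma+y_m\le c_2$, for a small fixed $c_2$. Proposition~\ref{p:step} then supplies $\xi^{m+1}$. By \eqref{lip}, we also have
\[
|a(t_{m+1})-a(t_m)-\tau F(a(t_m))|\le2\tau\e^\kappa .
\]
We subtract the two estimates, and use \eqref{lip} once more together with $\e^\kappa\le r^2\Lambda\Sigma$. The result is
\[
y_{m+1}\le y_m+C\Lambda\tau\,(y_m+\Sigma).
\]
Hence $y_m+\Sigma\le C\Sigma e^{C\Lambda t_m}$, and the induction continues as long as $\Sigma e^{C\Lambda t_m}\le c_2/C$. For $t\in[t_m,t_{m+1}]$, Proposition~\ref{p:cont} gives $\mu(w(t),a(t))\le Cry_m+O^*(\tau)$. The last term is at most $r\Sigma$, and the theorem follows.
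\end{proof}

\section{Limiting Regimes and Time Scales}

\subsection{The critical scaling}

\begin{proof}[Proof of Corollary~\ref{c:crit}]
(a) Choose a compact neighborhood $K$ of the paths and a small fixed $r$. Then $\Lambda(a)\le C$. For fixed $\sigma$, the quantity $W^\sigma$ in the proof of Lemma~\ref{l:H} is monotone and homogeneous of degree one in $b$. So it converges to its value at $b\equiv1$. By \eqref{smear}, $W_b\to W_1$ uniformly on admissible configurations, and therefore
\[
H_\e-n(\pi L+\gamma)\to H_0\quad\text{uniformly.}
\]
By \eqref{lip} the gradients are bounded, and are uniformly Lipschitz up to an error $o(1)$. They therefore converge uniformly near the path $y$. It follows that the solution of \eqref{ode} with $a(0)=y(0)$ converges to $y$ uniformly on $[0,S]$. Theorem~\ref{t:main} now applies with $\Sigma\to0$.

(b) Put $a=y/\sqrt L$ and $t=s/L$, and take $r$ to be a small multiple of $L^{-1/2}$. For bounded $y$ we have $|\nabla b(a_k)|\le Cr$, so $\Lambda(a)\le CL$. Equation \eqref{ode} becomes
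\[
\pi d_k\,b(a_k)\frac{dy_k}{ds}=\nabla^\perp_{y_k}\big[H_\e(y/\sqrt L)\big].
\]
We have $b(a_k)=1+\frac1{2L}\nabla^2P(0)y_k\cdot y_k+o(1/L)$, and $R$ is continuous at $(0,0)$. So \eqref{H} shows that $H_\e(y/\sqrt L)$, minus a constant, converges to $H_0$ locally uniformly away from collisions. By \eqref{lip}, its gradient in $y$ is again bounded and Lipschitz up to $o(1)$. We conclude as in (a), since $\Lambda t\le CS$ and $\Sigma\to0$.
\end{proof}

\subsection{Optimality of the time interval}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
1. The function $h=b^{-1/2}=1+\lambda x_1x_2$ is harmonic, so $\dv(h^2\nabla(g/h))=h\Delta g$ for every $g$. In complex notation it follows that
\[
G(x,y)=\frac1{h(x)h(y)}\log\Big|\frac{x-y}{1-\bar yx}\Big|,\qquad W_b(a)=\pi b(a)\log(1-|a|^2).
\]
Thus $H_\e-\pi Lb$ is even, and smooth on $\{|a|\le\frac12\}$ with bounds independent of $\e$ and $\lambda$. Writing $a=(\alpha_1,\alpha_2)$, equation \eqref{ode} reads there
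\[
\dot a=\frac{2\lambda L}{1+\lambda\alpha_1\alpha_2}\,(\alpha_1,-\alpha_2)+O(|a|).
\]
If $C_0$ is large, the cone $\{|\alpha_2|\le\alpha_1\}$ is forward invariant, and $\dot\alpha_1\ge\lambda L\alpha_1$ inside it. Hence $|a(t)|\ge se^{\lambda Lt}$ until $|a(t)|=\frac12$.

2. Let $w^0$ be the function from Lemma~\ref{l:data} with its vortex at the origin. The bounds at $t=0$ follow from that lemma and from $H_\e(0)-H_\e(s,0)=-\pi\log(1-s^2)$.

Since $P$ is even, $w^0(-x)$ is a constant multiple of $w^0(x)$. By uniqueness the same is true of $w(t)$, so $J(w(t))$ is even. For $|a|\le\frac12$ we then have
\[
2\mu(w(t),a)=\mu(w(t),a)+\mu(w(t),-a)\ge\pi\|\delta_a-\delta_{-a}\|_{\Wd(\Omega)}=2\pi|a|.\qedhere
\]
\end{proof}

\subsection{Precession in a radial background}

\begin{proof}[Proof of Theorem~\ref{t:radial}]
1. Let $K=\{|x|=|a(0)|\}$ and fix $r=c$. By symmetry, $H_\e$ is radial and $F(x)=\omega(|x|)x^\perp$. So $a(t)$ is a uniform rotation with angular velocity $\omega_0=\omega(|a(0)|)$.

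The angular momentum $\mathcal L=\int_\cO\eta^2x^\perp\cdot j(w)$ is conserved. Let $\zeta$ be the radial function with $\nabla^\perp\zeta=b\,x^\perp$ and $\zeta=0$ on $\p\Omega$; then $[\zeta]\le C$. In case (T), the part of $\mathcal L$ outside $B_*$ is bounded by
\[
\||x|u\|_{L^2(\R^2\setminus B_*)}\|\eta\nabla w\|_{L^2}=O^*(\e^{1/2}),
\]
by Proposition~\ref{p:eta}. Under \eqref{hyp}, we therefore deduce from \eqref{basic}, Lemma~\ref{l:cur} and Proposition~\ref{p:excess} that
\begin{equation}\label{ang}
\mathcal L=-2\pi d_1\zeta(\xi)+O\big((D(w,\xi)^+)^{3/2}\big)+O^*(\e^{1/10}).
\end{equation}

2. Construct $\xi^m$ as in the proof of Theorem~\ref{t:main}, and let $D_m=D(w(t_m),\xi^m)$. We have $|\xi^0-a(0)|\le C\e^\kappa$ and $D_0\le CL\e^\kappa$.

Suppose that $\xi^m$ is admissible and $D_m\le\e^{3\kappa/4}$. The radial derivative of $\zeta$ is bounded below near $K$. So \eqref{ang}, applied at times $0$ and $t_m$, gives $\big||\xi^m|-|a(0)|\big|\le C\e^\kappa$. Since $H_\e$ is radial, \eqref{lip} then improves our assumption to $D_m\le CL\e^\kappa$. One step changes $\xi^m$ and $D_m$ by $O^*(\tau)$. By induction, these bounds hold for all $m$.

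3. By \eqref{lip}, $|\omega(|\xi^m|)-\omega_0|\le CL\e^\kappa$. Proposition~\ref{p:step} now gives
\[
|\xi^{m+1}-e^{i\omega_0\tau}\xi^m|\le CL\e^\kappa\tau .
\]
Rotations are isometries, so these errors simply add, and $|\xi^m-a(t_m)|\le CL\e^\kappa(1+t_m)$. Proposition~\ref{p:cont} covers the intermediate times.
\end{proof}

\begin{rem}
We record a check on the terms of order one in \eqref{H}. It is a formal computation and is not used above. For $P=1-|x|^2$, separation of variables in the angular modes $0$ and $1$ gives the frequency of small orbits as
\[
2\Big(L+\frac\gamma\pi+2+\Psi(1)-\frac{\Psi(2+2^{-1/2})+\Psi(2-2^{-1/2})}2\Big)\approx2\log\frac{4.45}\e .
\]
Here $\Psi$ is the digamma function and $\gamma\approx1.197$. In the units of \cite{MKFCS} this corresponds to the constant $8.9$ inside the logarithm. The value fitted to numerical data there is $8.88$.
\end{rem}

\appendix

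\section{Estimates on $\eta_\e$}\label{s:eta}

\begin{proof}[Proof of Proposition~\ref{p:eta}]
The minimizer solves $\e^2\Delta\eta=(\eta^2-P)\eta$. In $\Omega$, let $p=\sqrt P$ and $z=\eta-p$. Then
\begin{equation}\label{z}
-\e^2\Delta z+\eta(\eta+p)z=\e^2\Delta p .
\end{equation}

1. In case (N), the maximum principle gives $\min P\le\eta^2\le\max P$. So the coefficient of $z$ in \eqref{z} is bounded below, and $|\p_\nu z|\le C$. Let $\mathsf d\ge0$ be smooth and equal to $\dist(\cdot,\p\Omega)$ near $\p\Omega$. For small $\beta$ and large $C$, the function $C\e(1+e^{-\beta\mathsf d/\e})$ is a barrier for $\pm z$. Hence $|z|\le C\e$, which proves the first two claims.

2. In case (T), consider the ball $B$ of radius $\ell=\e^{2/3}$ about any point $x_0$. Let $m=\sup_Bb$. Where $\eta^2>m$, we have $\e^2\Delta\eta^2\ge2(\eta^2-m)^2$. Comparison with $m+12\e^2\ell^2(\ell^2-|x-x_0|^2)^{-2}$ gives
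\[
\eta^2(x_0)\le m+12\e^2\ell^{-2}\le b(x_0)+C\e^{2/3}.
\]
For the lower bound, let $\varphi$ be the first Dirichlet eigenfunction of $B$, normalized by $\varphi(x_0)=\max\varphi=1$. At a minimum point $x_*$ of $\eta/\varphi$ we have $\Delta\eta\ge-C\ell^{-2}\eta$. So
\[
\eta^2(x_0)\ge\eta^2(x_*)\ge P(x_*)-C\e^2\ell^{-2}\ge P(x_0)-C\e^{2/3}.
\]
This proves the first claim. It also proves the second wherever $b\ge C_1\e^{2/3}$, for a large $C_1$. Every other point of $\Omega$ lies within distance $C\ell$ of that region, and near such a point $|\Delta\eta|\le C\ell^{-2}\eta$. Harnack's inequality gives $\eta^2\ge\e^{2/3}/C$ there.

3. In either case, take a ball $B_\rho(x_0)\Subset\Omega$ of fixed radius. On it, $z$ and $\Delta p$ are bounded, and the coefficient in \eqref{z} is bounded below. The barrier $C\e^2+C\exp(\beta(|x-x_0|^2-\rho^2)/\e)$, with $\beta$ small, shows that $|z|\le C\e^2$ on $B_{\rho/2}(x_0)$. Then \eqref{z} gives $|\Delta z|\le C$ there, and interpolation gives $|\nabla z|\le C\e$ on $B_{\rho/4}(x_0)$. This proves the third claim.

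4. In case (T), the trial function $\sqrt{b+\e}-\sqrt\e$ shows that $\mathcal H(\eta)\le C/\e$. Therefore
\[
\int P^-\eta^2|w|^2\le2\e^2\big(\mathcal H(\eta)+E(w)\big)\le C\e.\qedhere
\]
\end{proof}

\end{document}
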